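\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\par\medskip\noindent{\bf Proof.}\ }
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\RR}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\FF}{{\bf F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Fil}{{\rm Fil}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tL}{\Lambda_{\widetilde{2d}}}

\begin{document}
\title[Nikulin involutions in every characteristic]{Nikulin involutions for every Picard number and in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Geemen and Sarti classified the complex projective K3 surfaces of Picard number nine with a Nikulin involution. We remove the restrictions on the Picard number and on the characteristic. Two explicit local conditions on the N\'eron Severi group decide whether a K3 surface has a Nikulin involution, and we determine the lattices which occur in each characteristic. The eleven dimensional families stay irreducible modulo every prime, and no new components appear. In characteristic two, where every involution is symplectic, the remaining involutions form exactly $63$ irreducible families.
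\end{abstract}

\maketitle

By the work of Nikulin \cite{Ni1} and Morrison \cite{Mo}, a complex projective K3 surface $X$ has a symplectic involution, also called a Nikulin involution, exactly when $E_8(-2)$ embeds primitively in $NS(X)$. Van Geemen and Sarti \cite[Propositions 2.2, 2.3]{GS} made this explicit for the smallest Picard number, $\rho=9$. The lattices which occur are
$$
\Lambda_{2d}=\ZZ L\oplus E_8(-2),\qquad L^2=2d>0,
$$
and, for even $d$, the even overlattice $\tL$ of index two in which both summands remain primitive. Each of them gives an irreducible moduli space of dimension eleven.

This classification has since been carried over to other groups, see for instance \cite{GaS} and \cite{Pi}, and specializations of higher Picard number are studied in \cite{Ga}. These papers work over $\CC$. In positive characteristic, Dolgachev and Keum described the fixed points of tame symplectic and of wild automorphisms (\cite{DK2}, \cite{DK1}), and Jang \cite{J} lifted automorphisms from odd characteristic. Madapusi \cite{Ma3} proved irreducibility results modulo $p$ for the moduli of polarized K3 surfaces and for special cycles of low codimension on GSpin Shimura varieties.

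Here we extend the classification of van Geemen and Sarti to all Picard numbers and to all algebraically closed fields $k$, of characteristic $p\geq 0$. For $p=2$ every involution fixes the regular two form, so the definition needs some care. We call an involution a {\it Nikulin involution} if it fixes the two form, acts trivially on the transcendental part of the $\ell$-adic cohomology, and has positive Lefschetz number. For $p\neq 2$ the first condition implies the other two (Proposition \ref{eigen}).

We call an even lattice $S$ of signature $(1,\rho-1)$, with $\rho\geq 9$, {\it admissible} if:
\begin{enumerate}
\item[(a)] for every prime $q$, the lattice $S\otimes\ZZ_q$ has an orthogonal summand $U^i\oplus U(2)^{4-i}$ for some $i$ with $0\leq i\leq 4$;
\item[(b)] the quadratic form $x^2/2 \bmod 2$ vanishes on an eight dimensional subspace of $S/2S$.
\end{enumerate}
The following four propositions are our main results.

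\bigskip

{\bf Proposition \ref{criterion}}.
A K3 surface $X$ over $k$ has a Nikulin involution if and only if $NS(X)$ is admissible. The admissible lattices of rank nine are the $\Lambda_{2d}$ and the $\tL$.

\bigskip

{\bf Proposition \ref{existence}}.
Assume that $k\neq\bar\FF_p$. An even lattice $S$ of signature $(1,\rho-1)$, $\rho\leq 20$, is the N\'eron Severi group of a K3 surface over $k$ if and only if it has a primitive embedding in the K3 lattice such that, in case $p>0$, the lattice $S^\perp\otimes\ZZ_p$ contains $U$.

\bigskip

{\bf Proposition \ref{families}}.
Let $\Gamma=\Lambda_{2d}$ or $\tL$. The moduli stack $\cM_\Gamma$ is flat over $\ZZ$, and all its geometric fibers are irreducible and normal of dimension $11$. The generic member of a fiber has N\'eron Severi group $\Gamma$, and it is ordinary if $p>0$.

Over any $k$, the moduli space of K3 surfaces with a Nikulin involution and an invariant primitive polarization of degree $2d$ has one irreducible component if $d$ is odd and two if $d$ is even. They have dimension $11$.

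\bigskip

{\bf Proposition \ref{sixtythree}}.
For $p=2$, the involutions which are not Nikulin involutions form exactly $63$ irreducible families. They correspond to the invariants $(r,a,\delta)$ in Nikulin's list with $r+a\leq 20$ and $(r,a,\delta)\neq(14,6,0)$. The generic member of such a family is ordinary and has $20-r$ moduli, and its N\'eron Severi group is the $2$-elementary lattice with these invariants.

\bigskip

Morrison \cite{Mo} showed that complex K3 surfaces with $\rho\geq 19$ always have a Nikulin involution. Our criterion gives the sharp range: in any characteristic there is one if $17\leq\rho\leq 20$, and for $\rho=16$ there is one unless $|\det NS(X)|\equiv 3\bmod 8$. A supersingular K3 surface has one if and only if $p=2$ or its Artin invariant is at most six (Corollary \ref{large}).

In the first section we determine the eigenlattices of an involution. We do this by lifting a surface together with a sublattice of its N\'eron Severi group, a technique taken from \cite{LM} and \cite{LO}. The second section contains the classification of the lattices.

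In section three we prove irreducibility, also at the primes dividing $2d$. The closest earlier work is \cite{Ma3}, which uses $p$-Hecke correspondences. We argue differently, and can allow lattices of rank up to $14$, as we need in characteristic two. We show that every component modulo $p$ is described by the Fourier expansion at some cusp, and then we identify that cusp by $p$-adic cohomology. The use of cusps to prove irreducibility goes back to \cite{FC}. Our main input is the theorem of Howard and Madapusi Pera \cite{HM} on maximal lattices. The last section treats the remaining involutions in characteristic two.

\section{General results on involutions}

\subsection{Conventions}\label{conv}
We write $\Lambda=U^3\oplus E_8(-1)^2$ for the K3 lattice. A root is a vector of square $-2$, and a lattice $M$ is $2$-elementary if $2M^*\subset M$. Let $X$ be a projective K3 surface over $k$ and $\omega\neq 0$ a regular two form on it. For a prime $\ell\neq p$ we put
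$$
H^2_\ell(X)=H^2_{et}(X,\QQ_\ell(1)),\qquad T_\ell(X)=NS(X)^\perp\subset H^2_\ell(X).
$$
For an involution $\iota$ we denote by $NS^\pm$ its eigenlattices in $NS(X)$. Since $NS^+$ contains an ample class, $NS^-$ is negative definite and has no roots. If the eigenvalue $-1$ has multiplicity $c$ on $H^2_\ell(X)$, the Lefschetz number of $\iota$ is $24-2c$.

We use three general theorems.
\begin{enumerate}
\item The group ${\rm Aut}(X)$ acts faithfully on $H^2_\ell(X)$ (\cite[Theorem 1.4]{Ke}).
\item An isomorphism between the generic fibers of two polarized K3 surfaces over a valuation ring extends over that ring (\cite{MM}).
\item The Tate conjecture holds for K3 surfaces over finitely generated fields (\cite{Ma1}, \cite{KiM}, \cite{IIK}). So for $p>0$, either $X$ has finite height and $\rho\leq 20$, or $X$ is supersingular and $\rho=22$.
\end{enumerate}
By (2), an involution specializes along with an invariant polarization. A specialization of a Nikulin involution is a Nikulin involution, since its $(-1)$-eigenspace is still spanned by divisor classes.

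\subsection{Crystalline cohomology}\label{crys}
Let $p>0$, $W=W(k)$ and $H=H^2_{cris}(X/W)$, with Frobenius $\Phi$. We refer to \cite[II.7.2]{Il}, \cite{De2} and \cite{Og} for the following facts. The $W$-lattice $H$ is unimodular and $H/pH=H^2_{dR}(X)$. The Hodge filtration $\Fil^i$ is the image of $H\cap\Phi^{-1}(p^iH)$. The map $NS(X)/p\rightarrow H/pH$ is injective.

If $X$ has finite height, then $H=H_-\oplus H_0\oplus H_+$, with slopes $<1$, $=1$ and $>1$ respectively. Here $H_-$ is the Cartier module of the formal Brauer group and $H_+$ is its dual. We have $H_0=\cH\otimes W$, where $\cH=\ker(\Phi-p)$ is a unimodular $\ZZ_p$-lattice in which $NS(X)\otimes\ZZ_p$ is primitive. The form $\omega$ lies in $H_+/p$, and the image of $\Phi$ modulo $p$ is a line in $H_-/p$. In particular $NS(X)\otimes k$ injects into $\Fil^1/\Fil^2=H^1(X,\Omega^1)$, cf.\ \cite{GK}.

If $X$ is supersingular and $N=NS(X)$, then $N^*/N\cong(\ZZ/p\ZZ)^{2\sigma}$, where the Artin invariant $\sigma$ is at most $10$ (\cite{Ar1}, \cite{RS}). The subspace
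$$
K:=H/(N\otimes W)\;\subset\;(N^*/N)\otimes k
$$
has dimension $\sigma$ and satisfies $K=K^\perp$. Hence the image of $N\otimes k$ in $\Fil^1$ has dimension $22-\sigma$, and its image in $H^1(X,\Omega^1)$ has dimension at least $11$.

\subsection{Lattice polarizations}\label{stack}
Let $\Gamma$ be an even lattice of signature $(1,m-1)$. Fix a primitive $L\in\Gamma$ with $L^2>0$ which is orthogonal to no root of $\Gamma$. We denote by $\cM_\Gamma$ the stack of K3 surfaces with an isometric embedding of $\Gamma$ in the Picard scheme, such that on every geometric fiber the embedding is primitive and $L$ is ample. It is a separated Deligne-Mumford stack of finite type over $\ZZ$, quasi-finite over the stack of polarized K3 surfaces.

By \cite{De2}, a formal neighborhood of a point in characteristic $p$ is defined by $m$ equations in $W[[t_1,\ldots,t_{20}]]$. The tangent space to the fiber is the annihilator in $H^1(X,T_X)$ of the image of $\Gamma$ in $H^1(X,\Omega^1)$.

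If $L$ is only required to be nef and big, one gets a non-separated stack (cf.\ \cite[section 2]{Mau}). The next proposition holds for it with the same proof.

\subsection{Proposition}\label{local}
Let $p>0$.
\begin{enumerate}
\item At points of finite height, $\cM_\Gamma$ is smooth over $\ZZ$ of relative dimension $20-m$. The geometric generic member of each component of the finite height locus in $\cM_\Gamma\otimes k$ is ordinary and has N\'eron Severi group $\Gamma$.
\item If $m\leq 10$, then $\cM_\Gamma$ is flat over $\ZZ$ and the finite height locus is dense in $\cM_\Gamma\otimes k$. If $m\leq 9$, then $\cM_\Gamma\otimes k$ is normal.
\end{enumerate}

\ts
Smoothness follows from \ref{crys} and \ref{stack}. Let $Z\subset\cM_\Gamma\otimes k$ be an integral substack, with geometric generic member $X$. All classes in $NS(X)$ are defined over an \'etale cover of an open part of $Z$, so they annihilate the image of the Kodaira-Spencer map, and this map is injective. By \ref{crys} we get $\dim Z\leq 20-\rho(X)$ if $X$ has finite height, and $\dim Z\leq 9$ if $X$ is supersingular.

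Let $Z$ be a component of the finite height locus. The first inequality gives $\rho(X)=m$, so $NS(X)=\Gamma$. Locally on $Z$, the image of Frobenius in $H^2_{dR}$ is spanned by a horizontal section $\xi$, and a fiber is ordinary exactly when $\xi\cdot\omega\neq 0$. If $\xi\cdot\omega$ were identically zero, then $\xi$ would also be orthogonal to the derivatives of $\omega$. Together with $\omega$, these span the orthogonal complement of $\Gamma\otimes k+k\omega$. So at a closed point $\xi$ would lie in $\Gamma\otimes k+k\omega\subset(H_0\oplus H_+)/p$. This is impossible, since $\xi\in H_-/p$.

For $m\leq 10$, every component of $\cM_\Gamma\otimes k$ has dimension at least $20-m>9$. It therefore meets the finite height locus and has dimension exactly $20-m$. So $p$ and the $m$ local equations form a regular sequence. Thus $\cM_\Gamma$ is flat and its fibers are local complete intersections. For $m\leq 9$ their singular locus has codimension at least two, so they are normal.
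\qed

\subsection{Lemma}\label{lift}
Let $M\neq 0$ be a primitive, nondegenerate, $2$-elementary sublattice of $NS(X)$, and let $\epsilon=\pm1$. Let $s$ be the isometry of $H^2_\ell(X)$ which is $-\epsilon$ on $M$ and $\epsilon$ on $M^\perp$. Assume that $s$ fixes an ample class $L$. If $X$ is supersingular, assume also that $M+\ZZ L$ has rank at most $10$.

Then $s=\iota^*$ for a unique involution $\iota$. It is a specialization of an involution in characteristic zero which multiplies the two form by $\epsilon$ and has $M$ as its $(-\epsilon)$-eigenlattice. If $\epsilon=1$, then $M\cong E_8(-2)$ and $\iota$ is a Nikulin involution.

\ts
Let $\Gamma$ be the saturation of $M+\ZZ L$. If $p>0$, Proposition \ref{local} gives a lift of $(X,\Gamma)$ over a finite extension of $W$; let $X'$ be its geometric generic fiber. If $p=0$, let $X'=X$. By the Lefschetz principle we may treat $X'$ as a complex surface.

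The orthogonal projection $\pi$ onto $M\otimes\QQ$ maps $H^2(X',\ZZ)$ into $M^*$. So $x\mapsto\epsilon(x-2\pi(x))$ is an integral Hodge isometry, and it fixes the ample class $L$. By the Torelli theorem it is induced by an involution. By \ref{conv} this involution specializes to $X$, and the result is unique. The last assertion follows from the description of complex Nikulin involutions in \cite{Ni1} and \cite{Mo}.
\qed

\subsection{Proposition}\label{eigen}
Let $\iota$ be an involution of $X$ with $\iota^*\omega=\omega$. Then one of the following holds.
\begin{enumerate}
\item It is a Nikulin involution and $NS^-\cong E_8(-2)$.
\item It is not a Nikulin involution and $p=2$. The lattice $NS^+$ is $2$-elementary, spans the invariant part of $H^2_\ell(X)$ and embeds primitively in $\Lambda$. Its rank is at most $10$ if $X$ is supersingular.
\end{enumerate}

\ts
For $p=0$ this is classical, so let $p>0$.

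{\it Finite height.} The endomorphism ring of the formal Brauer group is a domain of characteristic zero, so $\iota$ acts on this group by a sign $\epsilon$. Then $\iota^*=\epsilon$ on $H_-\oplus H_+$. In particular $\epsilon=1$ if $p\neq 2$. We claim that $M=NS^{-\epsilon}$ spans the $(-\epsilon)$-eigenspace $P\subset H^2_\ell(X)$.

Spread $(X,\iota)$ out over a normal variety over a finite field, in such a way that the height and the sign are constant. At a closed point, the characteristic polynomial of Frobenius on $P$ has rational coefficients. It can be computed with any $\ell\neq p$, and also with crystalline cohomology (\cite{KaM}). Its roots have absolute value one and are units away from $p$. They are units at $p$ too, since the crystalline eigenspace lies in $H_0$. So they are roots of unity, of order bounded independently of the point.

By the Tate conjecture for the closed fibers, a fixed power of each Frobenius acts trivially on $P$. By Chebotarev's theorem the Galois group acts on $P$ through a linear group of finite exponent, hence through a finite group. The Tate conjecture for the generic fiber now proves the claim.

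For every prime $q$ it follows that $M\otimes\ZZ_q$ is the full $(-\epsilon)$-eigenlattice of a unimodular lattice, namely of $H^2_{et}(X,\ZZ_q(1))$ if $q\neq p$ and of $\cH$ if $q=p$. The dual of this eigenlattice consists of the projections $(x-\epsilon\iota^*x)/2$. So $M$ is $2$-elementary, and Lemma \ref{lift} gives (1) if $\epsilon=1$ and (2) if $\epsilon=-1$.

{\it Supersingular surfaces.} We first show that $\iota$ acts trivially on $D=N^*/N$. The argument is that of Ogus \cite{Og} and Nygaard \cite{Ny}; we give it in order to include $p=2$. The map $\varphi=\Phi/p$ induces the Frobenius of $k$ on $D\otimes k$. Put
$$
K_i=K\cap\varphi^{-1}K\cap\ldots\cap\varphi^{-i}K.
$$
By \ref{crys}, $K_0/K_1=H^2(X,\cO_X)$. This is a line on which $\iota$ acts trivially, and $\varphi^i$ embeds $K_i/K_{i+1}$ equivariantly in it. We have $K\cap D=0$, because $N/p$ injects into $H/p$. Since a $\varphi$-stable subspace is defined over $\FF_p$, the space $K$ contains no nonzero $\varphi$-stable subspace.

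Hence there is a last nonzero $K_i$. It is spanned by an invariant vector $x$, and $x,\varphi x,\ldots,\varphi^ix$ is a basis of $K$. So the invariant subspace of $D\otimes k$ contains $K$. Its orthogonal complement is $\varphi$-stable and lies in $K^\perp=K$, so it is zero, as required.

Thus $x-\iota^*x\in N$ for all $x\in N^*$. If $p=2$, then also $x+\iota^*x\in N$, since $2x\in N$. The dual of $NS^\pm$ consists of the vectors $(x\pm\iota^*x)/2$ with $x\in N^*$. So $NS^-$ is $2$-elementary, and for $p=2$ so is $NS^+$. Let $c$ be the rank of $NS^-$.

If $c\leq 11$, the Lefschetz number is positive, so $\iota$ is a Nikulin involution. The lattice $NS^-$ embeds primitively in $\Lambda$ by \cite[Theorem 1.12.4]{Ni2}. Choose $L'\in\Lambda$ of positive square orthogonal to it. As $NS^-$ has no roots, the saturation of $NS^-\oplus\ZZ L'$ is the N\'eron Severi group of a complex K3 surface on which $L'$ is ample. Lemma \ref{lift}, applied to that surface, gives $NS^-\cong E_8(-2)$.

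If $c\geq 12$, the Lefschetz number is not positive. Then $p=2$, because a tame symplectic involution has eight fixed points (\cite[Theorem 3.3]{DK2}). The rank of $NS^+$ is at most $10$, and Lemma \ref{lift} with $\epsilon=-1$ gives (2).
\qed

\subsection{Remark}
For $p=2$, an involution whose fixed scheme is finite and nonempty is a Nikulin involution, and this scheme has length eight. Indeed, the length is the Lefschetz number. In case (2) the involution is a specialization of a non-symplectic one in characteristic zero, which either fixes a curve or has Lefschetz number zero.

\section{N\'eron Severi groups of arbitrary rank}

\subsection{Admissible lattices}
We write $Q(x)=x^2/2$ and $S_q=S\otimes\ZZ_q$. By Hensel's lemma, a zero of $Q$ in $S/qS$ which is not in the radical of the bilinear form lifts to an isotropic vector of $S_q$, and this vector lies in an orthogonal summand $U$.

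For odd $q$ we have $U(2)\cong U$ over $\ZZ_q$. So condition (a) at $q$ says that $S/qS$ contains four orthogonal hyperbolic planes. This is automatic if $q$ does not divide $\det S$. Thus admissibility has to be tested at finitely many primes only.

\subsection{Lemma}\label{embedding}
An even lattice $S$ of signature $(1,\rho-1)$ contains $E_8(-2)$ as a primitive sublattice if and only if it is admissible.

\ts
We have $E_8(-2)\otimes\ZZ_q\cong U(2)^4$ for all $q$. For odd $q$ this lattice is unimodular, so it embeds in $S_q$ exactly when (a) holds at $q$. We show that it embeds primitively in $S_2$ exactly when (a) holds at $2$ and (b) holds.

Let $U(2)^4\subset S_2$ be primitive. Its image $I\subset S/2S$ has dimension eight and $Q$ vanishes on it, which is (b). Split off, one after the other, planes $U=\langle e_j,f_j\rangle$ with $e_j$ reducing into $I$. We arrive at
$$
S_2=U^a\oplus S',\qquad I=\langle e_1,\ldots,e_a\rangle\oplus I',
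$$
with $I'$ in the radical of the bilinear form on $S'/2S'$. Let $S''\subset S'$ be the preimage of $I'$. The preimage of $I$ is $U(2)^a\oplus S''$, so the even lattice $U^a\oplus S''(1/2)$ contains $U^4$. If $a<4$, Witt cancellation modulo $2$ and Hensel's lemma give a sublattice $U(2)^{4-a}\subset S''$. It is an orthogonal summand of $S'$ because $S''\cdot S'\subset 2\ZZ_2$. This proves (a).

Conversely, by (a) we can write $S_2=U^a\oplus U(2)^b\oplus S'$, where $a+b\geq 4$ and $S'$ has no summand $U$. The zeros of $Q$ in $S'/2S'$ lie in the radical, so they form a subspace. Let $x_1,\ldots,x_z\in S'$ lift a basis of it. The largest subspaces of $S/2S$ on which $Q$ vanishes have dimension $a+2b+z$, so this number is at least $8$ by (b).

Put $s=\min(a,z)$. The vectors $e_j$ and $2f_j+x_j$, for $j\leq s$, span a primitive sublattice $M$. The lattice $M(1/2)$ is even and unimodular, and the $e_j$ span an isotropic summand of half its rank. Hence $M\cong U(2)^s$. Any two of the remaining $a-s$ planes $U$ contain a diagonal copy of $U(2)$. Altogether we obtain a primitive orthogonal sum of
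$$
b+s+\Big\lfloor\frac{a-s}{2}\Big\rfloor=\min\Big(a+b,\Big\lfloor\frac{a+2b+z}{2}\Big\rfloor\Big)\geq 4
$$
copies of $U(2)$.

Now let $S$ be admissible. Then $E_8(-2)$ embeds primitively in every $S_q$, and it embeds in $S\otimes\RR$ since $\rho\geq 9$. By the theorems of Hasse-Minkowski and Witt, it embeds primitively in a lattice in the genus of $S$. For $u\in\ZZ_q^*$, the isometry $(e,f)\mapsto(ue,u^{-1}f)$ of a summand $U$ or $U(2)$ has spinor norm $u$. So the genus is a single spinor genus. Since $S$ is indefinite, it is a single class (\cite[\S\S 102, 104]{OM}).
\qed

\subsection{Proposition}\label{criterion}
A K3 surface $X$ over $k$ has a Nikulin involution if and only if $NS(X)$ is admissible. The admissible lattices of rank nine are the $\Lambda_{2d}$ and the $\tL$.

\ts
Necessity follows from Proposition \ref{eigen} and Lemma \ref{embedding}. Conversely, let $M\cong E_8(-2)$ be primitive in $NS(X)$. As $M$ has no roots, no root of $NS(X)$ is orthogonal to all of $M^\perp$. So there is an $L\in M^\perp$ with $L^2>0$ which is orthogonal to no root. After moving $M$ and $L$ by the Weyl group and a sign, $L$ is ample. Then Lemma \ref{lift} with $\epsilon=1$ gives a Nikulin involution.

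The even hyperbolic lattices of rank nine which contain $E_8(-2)$ primitively are determined in the proof of \cite[Proposition 2.2]{GS}.
\qed

\subsection{Corollary}\label{large}
Let $X$ be a K3 surface over $k$ with Picard number $\rho$.
\begin{enumerate}
\item If $17\leq\rho\leq 20$, then $X$ has a Nikulin involution.
\item If $\rho=16$, it has one if and only if $|\det NS(X)|\not\equiv 3\bmod 8$.
\item If $\rho=22$, it has one if and only if $p=2$ or $\sigma\leq 6$.
\end{enumerate}

\ts
Let $S=NS(X)$ and let $a_q$ be the dimension of the radical of the bilinear form on $S/qS$. The number $\rho+a_2$ is even, and the largest subspaces of $S/2S$ on which $Q$ vanishes have dimension $(\rho+a_2)/2$ or one less. So for $\rho\geq 16$, condition (b) can fail only if $\rho=16$ and $a_2=0$. In that case $S_2$ is $U^8$ or $U^7\oplus A_2$, of determinant $1$ or $-3$, and (b) fails exactly for the second lattice. Note that $\det S<0$.

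If $16\leq\rho\leq 20$, then $S$ embeds primitively in $\Lambda$; for $p>0$ this follows by lifting $(X,S)$ with Proposition \ref{local}. So $a_q\leq 22-\rho$, and $S_q$ has an even unimodular summand of rank at least $10$. This summand contains $U^4$, so (a) holds.

If $\rho=22$, only (a) at $q=p$ is in question. We have $S_p=N_0\oplus N_1(p)$ with $N_0,N_1$ unimodular of ranks $22-2\sigma$ and $2\sigma$. For odd $p$, the form on $N_0/p$ is not split (\cite[section 3]{Og}), so its Witt index is $10-\sigma$. For $p=2$, one of $N_0,N_1$ has rank at least $12$. A unimodular $\ZZ_2$-lattice of rank at least five has a summand $U$ (\cite[93:18]{OM}), so (a) holds.
\qed

\subsection{Lemma}\label{line}
Let $R$ be a complete discrete valuation ring of characteristic zero with algebraically closed residue field of characteristic $p>0$. Consider a projective K3 surface over $R$ with ordinary special fiber $Y$ and geometric generic fiber $X$. Let $\Gamma$ be a sublattice of its Picard group which is primitive in $NS(Y)$, and put $T_p=\Gamma^\perp\subset H^2_{et}(X,\ZZ_p)$. Then the image of
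$$
H^2_{et}(Y,\ZZ_p)\cong\ZZ_p\longrightarrow H^2_{et}(X,\ZZ_p)
$$
is generated by a vector $e\in T_p$ with $e^2=0$ and $e\cdot T_p=\ZZ_p$. In particular $T_p$ contains $U$.

\ts
Let $\chi$ be the cyclotomic character, which has infinite order. The Galois group fixes $e$, acts by $\chi^{-1}$ on the span of $\Gamma$, and acts by $\chi^{-2}$ on $H^4$. So $e$ is orthogonal to itself and to $\Gamma$.

Since $Y$ is ordinary, Bloch and Kato \cite[sections 8, 9]{BK} identify the spectral sequence of nearby cycles, up to Tate twists, with
$$
E_2^{i,j}=H^i(Y,\Omega^j_{\log})\;\Longrightarrow\;H^{i+j}_{et}(X,\ZZ/p\ZZ).
$$
Here the Kummer symbol of a unit $u$ corresponds to $du/u$. As $H^0(Y,\Omega^1)=0$, the term $E_2^{2,0}$ injects into the abutment, so $e\not\equiv 0\bmod p$.

Suppose that $e\cdot T_p\subset p\ZZ_p$. By unimodularity, $e\equiv c_1(M)\bmod p$ for some $M\in\Gamma$. The image of $e$ in $E_2^{1,1}$ is zero, so the Chern class of $M$ in $H^1(Y,\Omega^1)$ vanishes. By \ref{crys} and primitivity, $M\in p\Gamma$. Then $e\equiv 0\bmod p$, a contradiction.
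\qed

\subsection{Proposition}\label{existence}
Assume that $k\neq\bar\FF_p$. An even lattice $S$ of signature $(1,\rho-1)$, $\rho\leq 20$, is the N\'eron Severi group of a K3 surface over $k$ if and only if it has a primitive embedding in $\Lambda$ such that, in case $p>0$, the lattice $S^\perp\otimes\ZZ_p$ contains $U$.

\ts
It suffices to work over an arbitrarily large field of characteristic $p$. Indeed, if a component of $\cM_S\otimes k$ has generic Picard number $\rho$, then it has a $k$-point with that Picard number, by \cite{An} for $p=0$ and by \cite{Am} for $p>0$. For $p=0$ the assertion is then the surjectivity of the period map.

Let $p>0$. A surface with N\'eron Severi group $S$ has finite height. By Proposition \ref{local} there is also an ordinary one, and it lifts together with $S$. Lemma \ref{line} shows that the condition is necessary.

For the converse we reduce a surface of Picard number $20$, as is done for other lattices in \cite{V}. By weak approximation on the Grassmannian, there is a primitive positive definite sublattice $B\subset S^\perp$ of rank two with $B\otimes\ZZ_p\cong U$. A complex K3 surface with transcendental lattice $B$ has a Shioda-Inose structure with a product $E_1\times E_2$, where the $E_i$ have complex multiplication by $\QQ(\sqrt{-\det B})$ (\cite{SI}). The prime $p$ splits in this field, so the $E_i$ have potentially good ordinary reduction. In terms of their $j$-invariants, the surface is given by Inose's equation (see \cite{Shio}):
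\begin{gather*}
y^2=x^3-3\alpha t^4x+t^5(t^2-2\beta t+1),\\
\alpha^3=j_1j_2/12^6,\qquad\beta^2=(1-j_1/12^3)(1-j_2/12^3).
\end{gather*}
This equation is integral if $p\geq 5$. For $p=2,3$ the $j_i$ are units, and a comparison of the invariants $c_4,c_6$ gives the equivalent equation
\begin{gather*}
y^2+txy=x^3+t^5(bt^2+ct+b),\\
b^2=1/(j_1j_2),\qquad c+432c^2=(1728-j_1-j_2)/(j_1j_2).
\end{gather*}
Here $b$ is a unit, and $c$ can be chosen integral by Hensel's lemma.

In both cases the reduction has fibers of type $II^*$ at $t=0$ and $t=\infty$. Its discriminant has at most four other zeros, counted with multiplicity, so it is a minimal Weierstrass model. By simultaneous resolution (\cite{Ar2}) we get, after a finite extension, a smooth reduction $Y$.

The surface $Y$ has finite height, since the eigenvalues of Frobenius on the transcendental part of $H^2_\ell(E_1\times E_2)$ are not roots of unity. The cokernel of $B^\perp\rightarrow NS(Y)$ has no torsion prime to $p$, by \'etale cohomology. It has no $p$-torsion because $B^\perp$ is unimodular at $p$. So $S\subset B^\perp$ is primitive in $NS(Y)$. Using the Weyl group and a sign, we may assume that a class $L\in S$ as in \ref{stack} is nef and big. Proposition \ref{local} now deforms $Y$ to a surface with N\'eron Severi group $S$.
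\qed

\section{Eleven dimensional families modulo $p$}

\subsection{The setting}\label{setting}
Let $(\Gamma,L)$ be as in \ref{stack}, with rank $m\leq 14$, and put $n=20-m$. For a lattice $T$, let $\tO(T)$ be the group of isometries acting trivially on $T^*/T$. We assume:
\begin{enumerate}
\item[$(*)$] $\Gamma$ has a primitive embedding in $\Lambda$, unique up to isometry, and in $T=\Gamma^\perp$ the vectors $e$ with $e^2=0$ and $e\cdot T=\ZZ$ form exactly one orbit under $\tO(T)$.
\end{enumerate}
Let $\cD$ be one of the two components of the period domain of $V=T\otimes\QQ$, and let $\tO^+(T)$ be its stabilizer in $\tO(T)$. A vector $e$ as in $(*)$ lies in a summand $U$. Changing the sign on this summand exchanges the two components and fixes the line $\QQ e$. So these lines form one orbit under $\tO^+(T)$. Moreover $\cM_\Gamma\otimes\CC$ is irreducible, and its function field is the function field $F_T$ of $\tO^+(T)\backslash\cD$.

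For a congruence subgroup $G\subset{\rm Spin}(V)$, let $F_G$ be the function field of $G\backslash\cD$. Let $F$ be the union of these fields and $\bar F$ an algebraic closure of $F$. The field $F$ contains $F_T$, and the rational isometries of $V$ which preserve $\cD$ act on it.

\subsection{Good valuations}
Let $k=\bar\FF_p$ and $W=W(k)$. We identify $\CC$ with an algebraic closure of $W[1/p]$. This gives a valuation $v$ on $\CC$, with valuation ring $\cO$ and residue field $k$. All valuations of $F$ and $\bar F$ below are real valued and extend $v$.

The Clifford algebra ${\rm Cl}(V)$ defines the Kuga-Satake family of abelian varieties over $\cD$. Its generic member $A$ is an abelian variety over $\bar F$, well defined up to isogeny. We call a valuation of $\bar F$ {\it good} if $A$ has good ordinary reduction at it, and the reduction cannot be defined over a field of transcendence degree less than $n$ over $k$.

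Abelian subvarieties and finite subgroup schemes of an ordinary abelian variety are defined over any algebraically closed field of definition of that variety. So in this definition we may replace $A$ by any abelian variety isogenous to a power of $A$.

\subsection{Lemma}\label{component}
Let $Z$ be a component of the finite height locus in $\cM_\Gamma\otimes k$. There is a good valuation $w$ at which the generic member of $\cM_\Gamma\otimes\CC$ reduces to the generic member of $Z$. The restriction of $w$ to $F_T$ determines $Z$.

\ts
By Proposition \ref{local}, there is a smooth connected $W$-scheme $\mathcal B$, \'etale over $\cM_\Gamma\otimes W$, whose special fiber is irreducible and dominates $Z$. The local ring of $\mathcal B\otimes\cO$ at the generic point of the special fiber is a valuation ring of a finite extension of $F_T$. Let $w$ be an extension of this valuation to $\bar F$. The generic point of $Z$ is the center of $w|_{F_T}$ on the coarse moduli space. As this space is separated, $w|_{F_T}$ determines $Z$.

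Over the smooth locus of the stack of primitively polarized K3 surfaces over $\ZZ_{(p)}$, with a suitable level structure prime to $p$, the Kuga-Satake construction extends to a polarized abelian scheme. Its classifying map to the Siegel moduli space is quasi-finite. This is proved in \cite{Ma1} for odd $p$, and in \cite{KiM} and \cite[sections 5, 6]{IIK} for all $p$.

Pull this abelian scheme back to a finite \'etale cover of $\mathcal B$. Its geometric generic fiber is isogenous to a power of $A$, and its reduction has $\dim Z=n$ moduli. At an ordinary closed point, Frobenius acts on its first cohomology through an element of a group GSpin, whose slopes in the orthogonal representation are $-1,0,\ldots,0,1$. The slopes in the spin representation are then $0$ and $1$. So the reduction is ordinary.
\qed

\subsection{Lemma}\label{cusp}
To every isotropic line $\QQ e\subset V$ one can attach a valuation $w_e$ of $F$ whose extensions to $\bar F$ are good. For $\phi\in F$ and every rational isometry $g$ preserving $\cD$, we have $w_{ge}(\phi)=w_e(\phi\circ g)$.

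\ts
Choose an isotropic $f\in V$ with $e\cdot f=1$, and put $V_0=\langle e,f\rangle^\perp$. The points of $\cD$ are the lines spanned by $f+z-Q(z)e$, where $z\in V_0\otimes\CC$ has imaginary part in a positive cone $C$.

We normalize the Clifford algebra by $xy+yx=x\cdot y$. Then $f+z-Q(z)e$ is the conjugate of $f$ by $1+ze$. The subspaces $f\,{\rm Cl}(V)$ and $e\,{\rm Cl}(V)$ are complementary Lagrangians for the Kuga-Satake polarization. The Hodge filtration at $z$ is $(1+ze)f\,{\rm Cl}(V)_\CC$, which is the graph of the map $x\mapsto zex$ between them. So, in dual rational bases, the period matrix $\tau(z)$ is an injective linear function of $z$, defined over $\QQ$.

By \cite[Proposition 1.15]{De1}, each variety $G\backslash\cD$ in a cofinal system embeds in a Siegel modular variety. So every element of $F$ is a quotient of pull-backs of Siegel modular forms by $\tau$. The Siegel modular forms of a given level are spanned by forms whose Fourier coefficients are integers of a cyclotomic field (\cite{Shim}). Therefore every element of $F$ is a quotient of series
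$$
\phi=\sum_\nu a_\nu\exp(2\pi i\,\nu\cdot z),
$$
where $\nu$ runs over the points of a lattice in $V_0$ which lie in $\bar C$, and the $a_\nu$ are integers of a finite extension of $W[1/p]$.

Put $w_e(\phi)=\min_\nu v(a_\nu)$. The formal series of this kind with coefficients in $k$ form a domain, so $w_e$ is multiplicative and defines a valuation of $F$. Rescaling $e$ or changing $f$ alters $z$ by a rational affine map. Such a map relabels the $a_\nu$ and multiplies them by roots of unity. So $w_e$ depends only on the line $\QQ e$, and the formula for $w_{ge}$ follows.

It remains to prove that the extensions of $w_e$ are good. Choose a basis of $V_0$ inside $C$ such that $\tau(z)=\sum z_iB_i$ with integral matrices $B_i$. These matrices are positive definite and linearly independent. Let $q_i=\exp(2\pi iz_i)$. Mumford's construction, with periods $\prod_i q_i^{B_i}$, gives a principally polarized abelian scheme over
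$$
\ZZ[[q_1,\ldots,q_n]][(q_1\cdots q_n)^{-1}].
$$
The value of a Siegel modular form on it is the Fourier series of the pull-back of that form (\cite[Chapters III and V]{FC}). So the abelian variety over $\bar F$ with period matrix $\tau(z)$, which is isogenous to $A$, has good reduction. The reduction has the same moduli point as Mumford's abelian variety over the fraction field of $k[[q_1,\ldots,q_n]]$. That variety is totally degenerate, hence ordinary.

Give this fraction field the monomial valuation with $q_i\mapsto y_i$, where the $y_i>0$ are linearly independent over $\QQ$. The valuations of the periods are the entries of $\sum y_iB_i$, and they span a $\QQ$-vector space of dimension $n$. Non-archimedean uniformization commutes with field extension, so these entries lie in the value group of every algebraically closed field of definition. The valuation is trivial on $k$, so such a field has transcendence degree at least $n$.
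\qed

\subsection{Lemma}\label{maximal}
There is a congruence subgroup $G_0$, preserving $T\otimes\ZZ[1/p]$, such that all good valuations have the same restriction to $F_{G_0}$.

\ts
Choose an even overlattice $T'\supset T$ of $p$-power index which is maximal at $p$. Consider the Shimura variety of ${\rm GSpin}(V)$ whose level at $p$ consists of the elements of ${\rm GSpin}(V)(\QQ_p)$ which are units in ${\rm Cl}(T'\otimes\ZZ_p)$. Away from $p$ we take a sufficiently small level preserving $T$. One of its components is of the form $G_0\backslash\cD$.

This Shimura variety has a flat normal model $\mathcal S$ over $\ZZ_{(p)}$, finite over a Siegel moduli space with level structure prime to $p$. The corresponding abelian scheme is generically isogenous to a power of $A$ (\cite[section 6]{HM}). We use two results about $\mathcal S$.
\begin{enumerate}
\item As $n\geq 6$, its special fiber is geometrically normal, also for $p=2$ (\cite[sections 1.1 and 7]{HM}).
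\item As the special fiber is geometrically reduced, specialization is a bijection between the geometric connected components of the generic fiber and those of the special fiber (\cite[Corollary 4.1.11]{Ma2}).
\end{enumerate}
So the closure of $G_0\backslash\cD$ in $\mathcal S\otimes\cO$ has an integral special fiber of dimension $n$. The local ring at the generic point $\eta$ of this fiber is a valuation ring of $F_{G_0}$.

A good valuation has a center on the Siegel moduli space, hence by finiteness on $\mathcal S\otimes\cO$. The residue field of the center has transcendence degree at least $n$, so the center is $\eta$. Thus the valuation ring, intersected with $F_{G_0}$, is the local ring at $\eta$.
\qed

\subsection{Proposition}\label{irreducible}
Let $\Gamma$ have rank at most $14$ and satisfy $(*)$. For every prime $p$, the finite height locus in $\cM_\Gamma\otimes\bar\FF_p$ is nonempty and irreducible.

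\ts
Since $T$ contains $U$, Proposition \ref{existence} gives a surface with N\'eron Severi group $\Gamma$. On it, $L$ is ample up to the Weyl group and a sign. So the locus is nonempty.

Fix $e\in T$ as in $(*)$. Let $Z$ be a component and $w$ the valuation of Lemma \ref{component}. It suffices to show that $w$ and $w_e$ agree on $F_T$.

Choose a normal congruence subgroup $G_1\subset G_0$ which maps to $\tO^+(T)$. Take it so small that the generic member $X$ of $\cM_\Gamma\otimes\CC$ is defined over $F_{G_1}$, with monodromy the given action of $G_1$ on $\Lambda$. By Lemmas \ref{cusp} and \ref{maximal}, $w$ and $w_e$ agree on $F_{G_0}$. The extension $F_{G_1}/F_{G_0}$ is Galois, and its group is a quotient of $G_0$. Hence $w$ agrees with $w_{ge}$ on $F_{G_1}$ for some $g\in G_0$. After replacing $w$ by a conjugate over $F_{G_1}$, it agrees with $w_{ge}$ on $F$.

Let $e'$ be a primitive vector of $T$ on the line $\QQ ge$. Since $g$ preserves $T\otimes\ZZ[1/p]$, the ideal $e'\cdot T$ is generated by a power of $p$. We show that it is $\ZZ$.

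The smooth model of $X$ at $w$ comes from a discrete valuation ring, which we can embed in a complete one with algebraically closed residue field. So Lemma \ref{line} gives a vector $e''\in T\otimes\ZZ_p$ whose product with some vector of $T$ is a unit. The smooth polarized model is unique by \ref{conv}. Therefore the line $\QQ_pe''$ is stable under the decomposition group of $w$ in ${\rm Gal}(\bar F/F_{G_1})$.

On the other hand, $G_1$ contains the Eichler transvections
$$
x\longmapsto x-(y\cdot x)e'+(e'\cdot x)y-Q(y)(e'\cdot x)e'
$$
for all $y$ in some lattice of full rank in $(e')^\perp$. They fix $w_{e'}$ by Lemma \ref{cusp}, so they are induced by elements of the decomposition group. They are unipotent, and their common fixed vectors in $V\otimes\QQ_p$ are the multiples of $e'$. So $\QQ_pe'$ is the only line which they all preserve. Hence $e''$ is a unit multiple of $e'$, and $e'\cdot T=\ZZ$.

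By \ref{setting}, $\QQ e'=\QQ\gamma e$ for some $\gamma\in\tO^+(T)$. For $\phi\in F_T$ we conclude that
$$
w(\phi)=w_{\gamma e}(\phi)=w_e(\phi\circ\gamma)=w_e(\phi),
$$
as required.
\qed

\subsection{Proposition}\label{families}
Let $\Gamma=\Lambda_{2d}$ or $\tL$. The stack $\cM_\Gamma$ is flat over $\ZZ$, and all its geometric fibers are irreducible and normal of dimension $11$. The generic member of a fiber has N\'eron Severi group $\Gamma$, and it is ordinary if $p>0$.

Over any algebraically closed field, the moduli space of triples $(X,\iota,L)$, with $\iota$ a Nikulin involution and $L$ an invariant primitive polarization of degree $2d$, has one irreducible component if $d$ is odd and two if $d$ is even. They have dimension $11$.

\ts
The primitive embedding of $\Gamma$ in $\Lambda$ is unique by \cite[Theorem 1.14.4]{Ni2}. The embeddings in the proof of \cite[Proposition 2.7]{GS} have their image in $U\oplus E_8(-1)^2$, so $T$ contains $U^2$. For such a lattice, Eichler's criterion says that the $\tO(T)$-orbit of a vector $e$ with $e\cdot T=\ZZ$ depends only on $e^2$. Thus $(*)$ holds, and the first part follows from Propositions \ref{local} and \ref{irreducible}.

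Let $(X,\iota,L)$ be a triple. By Proposition \ref{eigen} and the proof of \cite[Proposition 2.2]{GS}, the saturation $\Gamma$ of $\ZZ L\oplus NS^-$ is $\Lambda_{2d}$ or, for even $d$, possibly $\tL$. So $X$ is a specialization of the generic member of the fiber of $\cM_\Gamma$. By Lemma \ref{lift}, that generic member has a Nikulin involution which is $-1$ on $E_8(-2)$, and by \ref{conv} this involution specializes to $\iota$. Conversely, all its specializations are Nikulin involutions.

The space of triples is therefore the closure of one or of two points. Each closure has dimension $11$, since the space of triples and $\cM_\Gamma$ are both quasi-finite over the moduli space of polarized K3 surfaces. For even $d$ the two points are distinct, because their N\'eron Severi groups have different discriminants.
\qed

\section{The other involutions in characteristic two}

\subsection{The 63 lattices}\label{list}
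From now on $p=2$. An even hyperbolic $2$-elementary lattice $S$ is determined by three invariants $(r,a,\delta)$. Here $r$ is the rank, $|S^*/S|=2^a$, and $\delta$ is $0$ if the discriminant form takes integral values and $1$ otherwise. Nikulin's list \cite{Ni3} consists of the $75$ such lattices which embed primitively in $\Lambda$.

For $T=S^\perp$ we have $T\otimes\ZZ_2=T_0\oplus T_1(2)$, with $T_0$ and $T_1$ unimodular and $T_0$ of rank $22-r-a$. This lattice contains $U$ exactly when $Q$ has a zero in $T/2T$ outside the radical of the bilinear form.

There is no such zero for the eleven lattices with $r+a=22$. There is one if $r+a\leq 18$. There is also one if $r+a=20$ and $\delta=1$, since $Q$ is then nonzero on the radical. The remaining invariants are $(10,10,0)$, $(14,6,0)$ and $(18,2,0)$, for which $T$ is, respectively,
$$
U\oplus U(2)\oplus E_8(-2),\qquad U(2)^2\oplus D_4(-1),\qquad U\oplus U(2).
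$$
Only the second has no such zero, as $Q$ is anisotropic on $D_4/2D_4^*$. So exactly $75-11-1=63$ lattices in the list satisfy the condition of Proposition \ref{existence}.

\subsection{Lemma}\label{generic}
Let $S$ be one of these $63$ lattices. The geometric generic members of the components of the finite height locus in $\cM_S\otimes\bar\FF_2$, for all choices of $L$, are isomorphic as surfaces after extension of their fields of definition.

\ts
By Proposition \ref{local}, such a generic member $X$ is ordinary and has $NS(X)=S$ and $20-r$ moduli. Any other choice of $L$ becomes ample on $X$ after applying the Weyl group and a sign, and $X$ is then a generic member for that choice too. So we may fix $L$.

Let $r\leq 14$. An even indefinite $2$-elementary lattice is determined by its signature and by $a,\delta$, and its isometry group maps onto that of its discriminant form (\cite[Theorems 3.6.2, 3.6.3]{Ni2}). Applied to $T$, this shows that the embedding of $S$ is unique. The lattice $T$ contains $U$ everywhere locally and is unique in its genus, so it contains $U$. The same theorems, applied to the complement of $U$, give the transitivity in $(*)$. Hence Proposition \ref{irreducible} applies.

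The ten lattices with $r\geq 15$ have the form $U\oplus(R_0\oplus R_\infty\oplus A_1^\mu)(-1)$:
$$
\begin{array}{c|ccc||c|ccc}
(r,a,\delta)&R_0&R_\infty&\mu&(r,a,\delta)&R_0&R_\infty&\mu\\ \hline
(15,3,1)&E_8&D_4&1&(17,3,1)&E_7&E_7&1\\
(15,5,1)&E_7&D_4&2&(18,0,0)&E_8&E_8&0\\
(16,2,1)&E_7&E_7&0&(18,2,0)&E_8&D_8&0\\
(16,4,1)&E_8&D_4&2&(18,2,1)&E_8&E_7&1\\
(17,1,1)&E_8&E_7&0&(19,1,1)&E_8&E_8&1
\end{array}
$$
So $X$ has a genus one fibration with a section and with these reducible fibers. It is elliptic, since $X$ is not supersingular. Put the fibers $R_0,R_\infty$ at $t=0,\infty$ and take a minimal Weierstrass equation
$$
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad\deg a_i\leq 2i.
$$
If $a_1=0$, the form $\omega=dt\wedge dx/a_3$ is generically exact. The Cartier operator then kills it, which is impossible for an ordinary surface. The additive fibers lie over zeros of $a_1$, so we may take $a_1=t$. The fibers $A_1$ are then of type $I_2$, and they lie over double zeros $t_1,\ldots,t_\mu\neq 0,\infty$ of the discriminant.

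By Tate's algorithm \cite{T}, a local substitution $x\mapsto x+\alpha$, $y\mapsto y+\beta x+\gamma$ makes $(a_2,a_3,a_4,a_6)$ vanish at least to the following orders:
$$
\begin{array}{ll}
D_4:\ (1,2,2,3),\qquad&D_8:\ (1,4,4,7),\\
E_7:\ (2,3,3,5),&E_8:\ (2,3,4,5).
\end{array}
$$
Among the equations satisfying such a bound, those with exactly the indicated fiber form an open set.

The bounds for $E_7$ and $E_8$ are preserved by substitutions in which $(\alpha,\beta,\gamma)$ vanish to orders $(2,1,3)$. All four bounds are preserved if they vanish to orders $(3,1,4)$. To obtain the bounds at $0$ and $\infty$ together, we therefore have to prescribe successively $2+3$ coefficients of $\alpha$, $1+1$ of $\beta$ and $3+4$ of $\gamma$. This is possible, because in a global substitution these polynomials have degrees up to $4$, $2$ and $6$.

Let $B$ be the variety of equations with $a_1=t$ which satisfy the bounds, together with distinct points $t_1,\ldots,t_\mu\neq 0,\infty$ at which the discriminant vanishes at least twice. The discriminant is $t^6a_6$ plus terms not involving $a_6$. The quotient $a_6/t^5$ is an arbitrary polynomial of degree at most $4$, $0$, $2$, $2$ for $R_\infty=D_4$, $D_8$, $E_7$, $E_8$ respectively. In every case of the table this number is at least $2\mu-1$, so the $2\mu$ linear conditions on $a_6$ are independent. Thus $B$ is an affine bundle over the space of all $(a_2,a_3,a_4,t_1,\ldots,t_\mu)$, and it is irreducible.

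The generic member $X_B$ of $B$ specializes to $X$. So it is a K3 surface which has the same fibers at $0,\infty,t_1,\ldots,t_\mu$. The copy of $S$ which they span, together with the section, specializes onto $NS(X)$. Since $X$ is the generic member of a component of $\cM_S\otimes\bar\FF_2$, it is isomorphic to $X_B$ after a field extension.
\qed

\subsection{Proposition}\label{sixtythree}
For each of the $63$ lattices $S$ of \ref{list} there is an ordinary K3 surface $X_S$ in characteristic two, with $NS(X_S)=S$ and $20-r$ moduli. It has an involution $\iota_S$ which is $1$ on $S$ and $-1$ on $T_\ell(X_S)$.

If $\iota$ is an involution of a K3 surface $X$ in characteristic two which is not a Nikulin involution, then $S=NS^+$ is one of these lattices and $(X,\iota)$ is a specialization of $(X_S,\iota_S)$. None of these $63$ families is contained in another one, or in a family of Nikulin involutions.

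\ts
The surface $X_S$ is the generic member in Lemma \ref{generic}, which exists by Proposition \ref{existence}. Lemma \ref{lift} with $\epsilon=-1$ gives $\iota_S$.

Let $(X,\iota)$ be as in the statement. By Proposition \ref{eigen}, $S=NS^+$ is in Nikulin's list. An invariant primitive ample class makes $X$ a point of $\cM_S$. Either $X$ has finite height or $r\leq 10$, so by Proposition \ref{local} this point lies in the closure of the finite height locus. In particular $S$ is the N\'eron Severi group of a K3 surface in characteristic two, and by Proposition \ref{existence} it is one of the $63$ lattices. By Lemma \ref{generic}, $X$ is a specialization of $X_S$. The specialization of $\iota_S$ acts on $H^2_\ell(X)$ in the same way as $\iota$, so it equals $\iota$.

The number $r$ is the dimension of the invariant part of $H^2_\ell$, so it does not change under specialization. Two families with the same $r$ have the same dimension and different generic N\'eron Severi groups, so neither contains the other. Finally, $\iota_S$ is not a Nikulin involution, so by \ref{conv} it is not a specialization of one.
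\qed

\subsection{Remark}
For $r\leq 14$ we have shown that the finite height locus of $\cM_S\otimes\bar\FF_2$ itself is irreducible. For the ten lattices with $r\geq 15$ we have proved the irreducibility of the family of pairs $(X,\iota)$, and we make no claim about its cover given by the markings of $S$.

\end{document}
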